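# An Exactly Massless Pion and the Meson Spectrum of Extended $QCD_2$ at Finite Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the generalized 't Hooft equation that Labraña, Alfaro and Andrianov obtained from dimensionally reduced QCD. It contains a coupling $A$ and an end-point exponent $\beta$. For every $A>0$ we prove that exactly one $\beta$ gives a massless pion and no tachyon, and we give this critical line and the pion wave function explicitly. The original choice $\beta=A/2$ misses the line: it gives $m_\pi^2>3g^2/\pi$ however small $A$ is. All scalar and pseudoscalar levels have convergent expansions in $A$, and none of them starts from its 't Hooft value. We also derive a Regge law for the excited states that is uniform in $A$ and $\beta$.

---

We consider the mesons of the $2D$ model that remains when $QCD_4$ is compactified on a small torus and only the zero modes are kept [1,2]. At large $N_c$, and in the ladder approximation, the transverse gluons add a finite-rank term to the 't Hooft equation [3]. Refs. [1,2] propose a massless solution for $A\to0$ on the basis of its end-point behavior, and estimate the other masses by regular perturbation theory. Burkardt [4] had earlier found the same kernel at $\beta=0$. He dropped part of it, renormalized the rest by a subtraction and computed the spectrum numerically. The later analytic work on the 't Hooft equation [5,6], and the rigorous work on the operator $|p|$ on an interval or half-line [7–9], do not include this term. Here we keep the whole term. We first treat the ground state at arbitrary coupling, then the limit $A\to0$, and finally the highly excited states.

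We use units $g^2/\pi=1$. In the chiral limit the dynamical mass is $\Sigma_0^2=1$ [2], and Eq. (5) of [1] reads $m^2\phi=(H_0-AW)\phi$, where

$$H_0\phi(x)=-\,{\bf P}\!\int_0^1\frac{\phi(y)\,dy}{(x-y)^2},\qquad W(x,y)=[a(x)-a(y)]\,[b(y)-b(x)],\tag{1}$$

with $a(x)=x^{\beta-1}$, $b(x)=a(1-x)$ and $0<\beta<1$. The exponent $\beta$ was introduced in [2] as a regulator and was set equal to $A/2$. We leave it free.

Pseudoscalars are the solutions even under $x\to1-x$. Scalars are the odd solutions of the equation with $A\to-A$ [2]. We call the pseudoscalar levels $m_0^2\le m_2^2\le\dots$ and the scalar levels $m_1^2\le m_3^2\le\dots$.

Let $\langle f,\phi\rangle=\int_0^1f\phi\,dx$. The operator $H_0$ is defined by the closed form

$$E[\phi]=D[\phi]+\int_0^1\frac{\phi^2\,dx}{x(1-x)},\qquad D[\phi]=\frac12\iint\frac{[\phi(x)-\phi(y)]^2}{(x-y)^2}\,dx\,dy .\tag{2}$$

Thus $H_0$ is $\pi|p|$ on functions that vanish outside $(0,1)$, and $E[\phi]\ge4\|\phi\|^2$. Its eigenvalues $\lambda_0<\lambda_1<\dots$ are simple, and its normalized eigenfunctions $\psi_j$ have parity $(-1)^j$. Moreover $\lambda_0=7.27\ldots$ and $\lambda_1=17.30\ldots$ [7].

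Put $\|f\|_*^2=\int x(1-x)f^2dx$, so that $\langle f,\phi\rangle^2\le\|f\|_*^2E[\phi]$. The functions $a$, $b$ and $ab\le a+b$ can be approximated in this norm by bounded functions. Hence $W$ is form-bounded by $E$ with relative bound zero. The operators $H_0\mp AW$, defined as form sums, are therefore self-adjoint and bounded below, with discrete spectrum.

The kernel $W$ is unchanged by $a\to a-1$, $b\to b-1$. In each channel the Hamiltonian can then be written as

$$H=H_1-\frac A2|f\rangle\langle f|,\qquad H_1=H_0+B,\tag{3}$$

$$f_P=a+b-2,\quad B_P=A\big(|h\rangle\langle1|+|1\rangle\langle h|\big);\qquad f_S=a-b,\quad B_S=0 .$$

Here $h=(a-1)(b-1)=\omega(x)\,\omega(1-x)$, and $\omega(x)=(x^\beta-x)/(1-x)$ increases from $0$ to $1-\beta$. So $0\le h\le1$, the total variation of $h$ is at most $2$, and $\|B\|\le2A$.

We shall need $G=H_0^{-1}$. Put $x=\sin^2(\theta/2)$ and $e_n=\sin n\theta$. The classical formula ${\bf P}\int_0^1e_n(y)\,dy/(x-y)=-\pi\cos n\theta$ gives $H_0e_n=2\pi n\sin n\theta/\sin\theta$, a polynomial in $x$ of degree $n-1$. The $e_n$ are therefore a complete $E$-orthogonal system, with $E[e_n]=\pi^2n/2$, and

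$$Gf=\frac2{\pi^2}\sum_{n\ge1}\frac{\langle f,e_n\rangle}{n}\,e_n .\tag{4}$$

Define

$$\rho=\frac{\Gamma(\beta+\frac12)}{\sqrt\pi\,\Gamma(\beta+1)},\qquad r_n=\frac{(1-\beta)_n}{(1+\beta)_n},\qquad t_n=\frac{n\,r_{n-1}}{n+\beta},\qquad T=\sum_{n\ge1}(-1)^{n-1}\frac{t_n^2}{n}.$$

The standard integral

$$\int_0^\pi\sin^{2\beta}\tfrac\theta2\,\cos n\theta\,d\theta=\int_0^\pi\sin^{2\beta}\theta\,\cos2n\theta\,d\theta=\pi\rho\,\frac{(-\beta)_n}{(1+\beta)_n}$$

gives

$$\langle a,e_n\rangle=(-1)^{n-1}\langle b,e_n\rangle=\pi\rho\,t_n,\qquad\langle ab,e_{2k+1}\rangle=2\pi\rho\,4^{-\beta}r_k,\qquad\langle1,e_n\rangle=\frac\pi4\delta_{n1}.\tag{5}$$

The first formula follows by integration by parts, and the second by taking differences in $k$. The identity $4\beta t_n^2/n=r_{n-1}^2-r_n^2$ telescopes to $\langle a,Ga\rangle=\rho^2/2\beta$. Therefore

$$\langle f_P,Gf_P\rangle=\rho^2\Big(\frac1\beta+4T\Big)-\frac{4\rho}{1+\beta}+\frac12,\qquad\langle f_S,Gf_S\rangle=\rho^2\Big(\frac1\beta-4T\Big).\tag{6}$$

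Because of the pole at $\beta=0$, the rank-one term in (3) is not small when $A\simeq2\beta$.

We now turn to the ground state.

**Result 1.** *Let $A>0$ and $0<\beta<1$.*

*(i) The level $m_0^2$ is simple, its wave function is non-negative, and $m_0^2<m_1^2$.*

*(ii) There is a continuous increasing function $\beta_c(A)\in(0,1)$ such that $m_0^2$ has the sign of $\beta-\beta_c(A)$. At $\beta=\beta_c(A)$ there is one massless state, a pseudoscalar, and all other levels are positive.*

*(iii) If $\beta=A/2$, then $m_0^2>3$. Hence $\beta_c(A)<A/2$.*

*Proof.* (i) Since $a$ decreases and $b$ increases, $W(x,y)>0$ for $x\ne y$, and the Perron–Frobenius argument applies. For real $\phi$ and either sign,

$$E[\phi]\mp A\langle\phi,W\phi\rangle\ \ge\ E[\,|\phi|\,]-A\langle|\phi|,W|\phi|\rangle .$$

By (2) the inequality is strict if $\phi$ changes sign. So no ground state of $H_0-AW$ changes sign. A degenerate ground level would contain a state with $\int\phi=0$, so the level is simple and its wave function is even. Odd functions change sign, which gives $m_1^2>m_0^2$.

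(ii) Let $\nu(\beta)=\max\,\langle\phi,W\phi\rangle/E[\phi]$. The maximum is attained because $W$ has finite rank, and the maximizer can be taken non-negative. The sign of $m_0^2$ is that of $1-A\nu(\beta)$. For $x<y$,

$$a(x)-a(y)=(1-\beta)\int_x^yz^{\beta-2}dz$$

is strictly decreasing in $\beta$, and so is $b(y)-b(x)$. Hence $\nu$ is strictly decreasing. It is continuous on $(0,1]$, because $a$, $b$ and $ab$ depend continuously on $\beta$ in $\|\cdot\|_*$, and $\nu(1)=0$. The trial function $Gf_P$ and the bound $2|\langle h,\phi\rangle\langle1,\phi\rangle|\le E[\phi]/2$ give

$$\nu\ge\tfrac12\langle f_P,Gf_P\rangle-\tfrac12 .\tag{7}$$

By (6) this diverges as $\beta\to0$. So $\nu(\beta)=1/A$ has exactly one solution $\beta_c(A)$.

(iii) Let $A=2\beta$ and let $\phi\ge0$ be the normalized ground state. Put $I=\langle1,\phi\rangle$ and $J=2\beta\langle a,\phi\rangle/(1+\beta)$. Completing a square,

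$$m_0^2=D[\phi]+2\int_0^1\big[\phi-(1+\beta)Jx^\beta\big]^2\frac{dx}x+4\beta\langle ab,\phi\rangle I .$$

By the Schwarz inequality the second term is at least $4(I-J)^2$. Since $1/a+1/b\le2^\beta\le1+\beta$, we have $ab\ge(a+b)/(1+\beta)$, and the third term is at least $4IJ$.

As $\phi$ is even, the kernel in $D$ can be replaced by $\frac12[(x-y)^{-2}+(1-x-y)^{-2}]$. This is at least $4$, because $|x-y|+|1-x-y|\le1$. Thus $D[\phi]\ge4(1-I^2)$, and

$$m_0^2\ \ge\ 4-I^2+(I-2J)^2>3 .$$

The last step uses $I<1$, which holds because a constant has $E=\infty$. ∎

Ref. [2] argues that the spectrum is non-negative at $\beta=A/2$. Part (iii) shows that it has a gap. The same proof covers the more general Eq. (3.14) of [2], which keeps the term $(\Sigma_0^2-1)/x(1-x)$ with $\Sigma_0\ge1$. There every term of the form except $D$ is multiplied by $\Sigma_0^2$.

The critical line and the pion can be written down explicitly.

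**Result 2.** *Let*

$$v_k=\begin{pmatrix}\rho\,t_{2k+1}\\4^{-\beta}\rho\,r_k\\\frac18\delta_{k0}\end{pmatrix},\qquad{\cal M}(\beta)=\begin{pmatrix}4&0&0\\0&0&-8\\0&-8&0\end{pmatrix}\sum_{k\ge0}\frac{v_kv_k^{T}}{2k+1}.\tag{8}$$

*Then $\beta=\beta_c(A)$ if and only if $1/A$ is the largest eigenvalue of the $3\times3$ matrix ${\cal M}(\beta)$. If $\xi$ is the corresponding eigenvector, the exact pion wave function is*

$$\phi_\pi(x)\propto\sum_{k\ge0}\frac{\xi\cdot v_k}{2k+1}\,\sin(2k+1)\theta .\tag{9}$$

*Proof.* Put $(u_1,u_2,u_3)=(a+b,\,ab,\,1)$. On even functions

$$W=\tfrac12|u_1\rangle\langle u_1|-|u_2\rangle\langle u_3|-|u_3\rangle\langle u_2| .$$

The number $\nu$ is the largest eigenvalue of $GW$, and at $A=1/\nu$ the pion is its eigenfunction. By (5), $\langle u_i,e_{2k+1}\rangle=2\pi(v_k)_i$. By (4), the matrix $\langle u_i,Gu_j\rangle$ is then $8\sum_kv_kv_k^T/(2k+1)$. Hence

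$$GW\sum_i\xi_i\,Gu_i=\sum_i({\cal M}\xi)_i\,Gu_i .$$

The $Gu_i$ span the range of $GW$, and $\sum_i\xi_iGu_i=0$ implies ${\cal M}\xi=0$. So $GW$ and $\cal M$ have the same non-zero eigenvalues, and (9) follows from (4). ∎

Next we examine small $A$. The right variable is

$$s=\frac1\beta-\frac2A ,$$

and the choice of [1,2] is $s=0$. In the two channels define

$$\varphi_P=1-\frac1\pi\sqrt{4x(1-x)},\quad s_P=\frac72;\qquad\varphi_S=\frac2\pi\arcsin(1-2x),\quad s_S=8\ln2 .$$

**Result 3.** *(i) For every real $s_0$, each level $m_n^2$ extends to an analytic function of $(A,s)$ near $(0,s_0)$. At $A=0$ the levels of the channel $X=P,S$ are the roots of*

$$\Delta_0(\lambda)\equiv s_X-s-\lambda\sum_j\frac{\lambda_j\,\langle\varphi_X,\psi_j\rangle^2}{\lambda_j-\lambda}=0 .\tag{10}$$

*They satisfy $\lambda_{n-2}<m_n^2<\lambda_n$ for every $n$, where $\lambda_{-2}=\lambda_{-1}=-\infty$.*

*(ii) On the critical line $s$ is analytic at $A=0$, and*

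$$\frac1{\beta_c(A)}=\frac2A+\frac72-\Big(\frac78+4\ln2-\frac{\pi^2}6\Big)A+O(A^2).\tag{11}$$

*Suitably normalized, the pion wave function tends to $\varphi_P$ in $L^2$.*

*(iii) The critical limit does not depend on the regulator. In (1), let $a$ run through any sequence of non-increasing functions with $1\le a\le1/x$, $\|a\|_*<\infty$ and $a(x)\to1/x$ pointwise. Fix $A>0$ by $m_0^2=0$. Then $A\to0$, and the levels tend to the roots of (10) with $s=7/2$.*

*Proof.* (i) The method is the usual renormalization of a singular rank-one perturbation [10]. Let $\varphi=Gf$ and

$$\chi_\lambda=(H_1-\lambda)^{-1}f=\varphi+(H_1-\lambda)^{-1}(\lambda-B)\varphi .$$

The resolvent of (3) is

$$(H-\lambda)^{-1}=(H_1-\lambda)^{-1}+\frac{|\chi_\lambda\rangle\langle\chi_\lambda|}{\Delta(\lambda)},\tag{12}$$

$$\Delta(\lambda)=\frac2A-\langle f,\chi_\lambda\rangle=-s-\Big[\langle f,Gf\rangle-\frac1\beta\Big]-\langle\chi_\lambda,(\lambda-B)\varphi\rangle .\tag{13}$$

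For complex $|\beta|\le1/5$ we have $|t_n|\le Cn^{2|\beta|}$ and $t_{n+1}/t_n=1+O(1/n)$. So the series (4) for $\varphi$ converges in $L^2$, uniformly in $\beta$. The series for $T$ converges uniformly when its terms are paired. Also $h$ is analytic in $\beta$ as an element of $L^2$. By (6), $\langle f,Gf\rangle-1/\beta$ is regular at $\beta=0$. Since $\beta=A/(2+sA)$, all ingredients of (12) and (13) are analytic near $(A,s)=(0,s_0)$.

At $\beta=0$ we have $t_n=1$. The sums $\frac4\pi\sum_{n\ \rm odd}e_n/n=1$ and $\frac4\pi\sum_{n\ \rm even}e_n/n=1-2\theta/\pi$ show that $\varphi=\varphi_X$ there. With $L=\ln2$,

$$\rho^2=1-4L\beta+\Big(8L^2+\frac{\pi^2}3\Big)\beta^2+O(\beta^3),\qquad T=L+\Big(2L^2-\frac{\pi^2}6\Big)\beta+O(\beta^2).$$

The second expansion uses $\partial_\beta t_n|_{0}=\frac1n-2\sum_{j\le n}\frac1j$ and $\sum_n\frac{(-1)^{n-1}}n\sum_{j\le n}\frac1j=\frac{\pi^2}{12}-\frac{L^2}2$. Then (6) gives

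$$\langle f_P,Gf_P\rangle=\frac1\beta-\frac72+\Big(4+8L-\frac{\pi^2}3\Big)\beta+O(\beta^2),\qquad\langle f_S,Gf_S\rangle=\frac1\beta-8L+O(\beta).\tag{14}$$

Hence $\Delta=\Delta_0$ at $A=0$.

We claim that no weight $\langle\varphi_X,\psi_j\rangle^2$ with $\psi_j$ in the channel vanishes. Following Callan, Coote and Gross [11], consider $\Psi(x)={\bf P}\int_0^1\psi_j(y)\,dy/(x-y)$. If $\psi_j=\sum c_ne_n$, then $nc_n$ is square summable by (4). So $\Psi=-\pi\sum c_n\cos n\theta$ is continuous on $[0,1]$, and $\Psi'=\lambda_j\psi_j$. Integration by parts gives

$$-2\Psi(0)=\lambda_j\langle1,\psi_j\rangle\quad(j\text{ even}),\qquad-2\Psi(0)=\lambda_j\langle\varphi_S,\psi_j\rangle\quad(j\text{ odd}).$$

If $\Psi(0)=0$, then $\Psi$ vanishes at both ends and its extension by zero lies in $H^1(\mathbb R)$. It follows that $H_0\Psi={\bf P}\int\Psi'(y)\,dy/(x-y)=\lambda_j\Psi$. But $\Psi\ne0$ has the opposite parity to $\psi_j$, and $\lambda_j$ is simple. So $\Psi(0)\ne0$. Finally, $\varphi_P=1-2G1$ gives $\langle\varphi_P,\psi_j\rangle=(1-2/\lambda_j)\langle1,\psi_j\rangle$, which proves the claim.

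Thus $\Delta_0$ has a pole at every $\lambda_j$ of the channel, and it decreases between poles. It tends to $+\infty$ as $\lambda\to-\infty$, since $E[\varphi_X]=\infty$. So it has one simple root below the first pole and one between consecutive poles.

Choose $\Lambda>1$ with $\Delta_0(-\Lambda)>0$. At $\lambda=-\Lambda$, (12) is an analytic family of compact operators, which are positive for real $(A,s)$ near $(0,s_0)$. At $A=0$ it is a rank-one perturbation of $(H_0+\Lambda)^{-1}$. It has the eigenvalue $(\lambda+\Lambda)^{-1}$ exactly when

$$\Delta_0(-\Lambda)=\sum_j\frac{\langle\chi_{-\Lambda},\psi_j\rangle^2}{(\lambda+\Lambda)^{-1}-(\lambda_j+\Lambda)^{-1}}=\Delta_0(-\Lambda)-\Delta_0(\lambda),$$

and the eigenvector is $\chi_\lambda$. Simple isolated eigenvalues of an analytic family are analytic, as are their eigenvectors [12].

(ii) In the pseudoscalar channel $\Delta_0(0)=7/2-s$. By the implicit function theorem, $\Delta(0)=0$ defines an analytic $s(A)$ with $s(0)=7/2$. For small $A$ this zero mode is the lowest level, because $m_2^2$ has a limit larger than $\lambda_0$. By Result 1 the curve is the critical line. Since $\langle1,\varphi_P\rangle=3/4$ and $h=1$ at $\beta=0$, we have $\langle\chi_0,B\varphi\rangle=\frac98A+O(A^2)$. Inserting this and (14) in (13) gives (11). The pion is $\chi_0$, which tends to $\varphi_P$.

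(iii) The bounds $0\le h\le1$ and $\|B\|\le2A$ still hold. Summing (4) gives the kernel

$$0\le G(x,y)=\frac1{\pi^2}\ln\left|\frac{\sin\frac12(\theta+\theta')}{\sin\frac12(\theta-\theta')}\right|\le\frac1{\pi^2}\ln\frac{\sqrt x+\sqrt y}{|\sqrt x-\sqrt y|}.\tag{15}$$

Monotone convergence along $x^{\beta-1}\uparrow1/x$ shows that $G[1/x(1-x)]=1$, that $\langle\frac1x,G\frac1{1-x}\rangle$ is finite, and that $\langle\frac1x,G\frac1x\rangle$ is infinite. For a general sequence, dominated convergence then gives the same limits as for the power regulator. That is, $Gf_X\to\varphi_X$ in $L^2$ and

$$\langle f_P,Gf_P\rangle-\langle f_S,Gf_S\rangle=4\langle a,Gb\rangle-8\langle a,G1\rangle+\tfrac12\ \to\ 8L-\tfrac72 .$$

By Fatou's lemma $\langle f_P,Gf_P\rangle\to\infty$, so $A=1/\nu\to0$ by (7). Masslessness means $\Delta(0)=0$ in the pseudoscalar channel, that is, $2/A-\langle f_P,Gf_P\rangle=O(A)$. Hence $2/A-\langle f_X,Gf_X\rangle\to s_X-7/2$ in both channels. The resolvent (12) converges in norm to the operator of part (i) with $s=7/2$. ∎

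The function $\varphi_P$ is the $A\to0$ form of the wave function proposed in [1,2]. Result 3 confirms it, but only if $\beta=A/2-7A^2/8+o(A^2)$. A change of order $A^2$ in $\beta$ changes the masses at order one.

Equation (10) also gives explicit bounds. For pseudoscalars, the sum rules $\sum\langle1,\psi_j\rangle^2=1$ and $\sum\langle1,\psi_j\rangle^2/\lambda_j=1/8$ turn it into

$$4-s-\lambda=(\lambda-2)^2\,\Pi(\lambda),\qquad\Pi(\lambda)=\sum_j\frac{\langle1,\psi_j\rangle^2}{\lambda_j-\lambda}.$$

For $0\le\lambda<\lambda_0$, Jensen's inequality and $\lambda_j\ge\lambda_0$ give

$$\frac1{8-\lambda}\le\Pi(\lambda)\le\frac1{8(1-\lambda/\lambda_0)} .$$

At $s=0$ this places the lowest root in $(3.47,\,3.5]$.

For scalars, put $N=\|\varphi_S\|^2=1-8/\pi^2$. The term $n=2$ of (4) gives $\langle\varphi_S,G\varphi_S\rangle\ge64/81\pi^4$. For $s<s_S$ the same two inequalities yield

$$\frac N{s_S-s}+\frac{64}{81\pi^4N}\ \le\ \frac1{m_1^2}\ \le\ \frac N{s_S-s}+\frac1{\lambda_1}.$$

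These bounds are collected in Table 1.

It remains to describe the highly excited states. Put $k_n=\pi(n+\frac34)$ and

$$c(\beta)=\frac1{\Gamma(1-\beta)^2\cos\pi\beta}\,\exp\Big(-\int_0^\beta\frac{4\pi t\,dt}{\sin2\pi t}\Big).$$

**Result 4.** *Define $\delta_n\in(0,\pi)$ by*

$$\cot\delta_n=\frac{k_n^{2\beta}}{\pi A\,c(\beta)}-\cot2\pi\beta .\tag{16}$$

*Then, as $n\to\infty$, in both channels and uniformly for $0<A\le\frac12$ and $0<\beta\le\frac14$,*

$$m_n^2=\pi^2\Big(n+\frac34\Big)-2\pi\delta_n+O\Big(\frac{\ln^{3/2}n}{\sqrt n}\,\sin\delta_n+\frac1n\Big).\tag{17}$$

The range includes both $\beta=A/2$ and $\beta=\beta_c(A)$ for every $A\le\frac12$, and hence the value $A=0.22$ used in [1].

*Proof.* We use two published facts.

(a) The generalized eigenfunction of $|p|$ on the half-line is $F(t)=\sin(t+\frac\pi8)-R(t)$, with $0\le R(t)\le C(1+t)^{-2}$. There is a fixed cutoff $\zeta$, equal to $1$ on $[0,\frac13]$ and to $0$ on $[\frac23,1]$, such that

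$$\tilde\psi_j=\sqrt2\,\Big[\sin\big(k_jx+\tfrac\pi8\big)-\zeta(x)R(k_jx)-(-1)^j\zeta(1-x)R\big(k_j(1-x)\big)\Big]$$

lies in the domain of $H_0$. The quantities $\lambda_j-\pi k_j$, $\|(H_0-\pi k_j)\tilde\psi_j\|$ and $\|\tilde\psi_j\|-1$ are all $O(1/j)$. See [7], and Section 3, Theorem 1 and Lemmas 1 and 2 of [8] at $\alpha=1$, rescaled to $(0,1)$.

(b) By Theorem 1.5 of [9], continued analytically as an improper integral,

$$M(\beta)\equiv\int_0^\infty t^{\beta-1}F(t)\,dt=\frac{\Gamma(\beta)\,S_2(\beta)}{2\,S_2(\beta+\frac12)},\qquad-\tfrac12<\beta<1 .$$

Here $S_2$ is the double sine function with unit periods. It obeys $S_2'/S_2=\pi(1-z)\cot\pi z$, $S_2(z)\sim2\pi z$ at $z=0$, and $S_2(\frac12)=\sqrt2$. Integrating the logarithmic derivative gives $M(\beta)^2=\pi^2c(\beta)/2$.

All constants below are independent of $A$ and $\beta$.

We first locate the poles of $\Delta$. Let $\mu_j$ and $\phi_j$ be the eigenvalues and normalized eigenfunctions of $H_1$ in the channel. Since $h$ has bounded variation and $R$ is integrable, $\langle h,\tilde\psi_j\rangle$ and $\langle1,\tilde\psi_j\rangle$ are $O(1/j)$. Hence $\|(H_1-\pi k_j)\tilde\psi_j\|=O(1/j)$. Also $|\mu_j-\lambda_j|\le\|B\|\le1$, while the spacing of the $\lambda_j$ in a channel tends to $2\pi^2$. Expand $\tilde\psi_j$ in the $\phi_i$ and put $\eta_j=\phi_j-\tilde\psi_j$. With a suitable sign of $\phi_j$,

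$$\mu_j=\pi k_j+O(1/j),\qquad\|\eta_j\|=O(1/j),\qquad\|H_0\eta_j\|=O(1).\tag{18}$$

The last bound follows from $H_1\eta_j=\mu_j\eta_j+O(1/j)$.

We next estimate the residues. By (15) and the Schwarz inequality, $|\eta(x)|\le C\sqrt{x\ln(e/x)}\,\|H_0\eta\|$ for every $\eta$ in the domain of $H_0$. In particular $\langle f,\phi_j\rangle$ is uniformly bounded for each fixed $j$. Using this bound for $x<1/j$, and the $L^2$ bound for $x>1/j$, we get

$$\langle a,\eta_j\rangle=O(j^{-\beta}\varepsilon_j),\qquad\varepsilon_j=\sqrt{\frac{\ln(j+2)}{j+2}} .$$

The function $\tilde\psi_j-\sqrt2F(k_jx)$ vanishes for $x<\frac13$ and has $L^1$ norm $O(1/j)$. Also $\int_1^\infty x^{\beta-1}F(k_jx)\,dx=O(1/j)$. Therefore $\langle a,\tilde\psi_j\rangle=\sqrt2M(\beta)k_j^{-\beta}+O(1/j)$. Since $\langle f,\phi_j\rangle=2\langle a,\phi_j\rangle+O(1/j)$,

$$\langle f,\phi_j\rangle^2=4\pi^2c(\beta)\,k_j^{-2\beta}\,[1+O(\varepsilon_j)].\tag{19}$$

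Now we solve the secular equation. The min-max principle gives $\mu_{n-2}\le m_n^2\le\mu_n$. For large $n$ the residues at both ends are non-zero. So $m_n^2$ is the root in the open interval of

$$\frac2A=\sum_j\frac{\langle f,\phi_j\rangle^2}{\mu_j-m_n^2},$$

where $j$ has the parity of $n$. Write $m_n^2=\mu_n-(\mu_n-\mu_{n-2})\,\delta/\pi$ with $0<\delta<\pi$, and put $k=k_n-2\delta$. By (18), $m_n^2=\pi k+O(1/n)$ and

$$\mu_j-m_n^2=\pi(k_j-k)\Big[1+O\Big(\frac1{j+n}\Big)\Big].$$

For $j=n$ and $j=n-2$ this holds by the definition of $\delta$. Together with (19),

$$\frac2A=4\pi c(\beta)\sum_j\frac{k_j^{-2\beta}}{k_j-k}+O\Big(\frac{n^{-2\beta}\varepsilon_n\ln n}{\sin\delta}\Big).\tag{20}$$

The factor $1/\sin\delta$ comes from the two nearest poles. The other errors sum to $O\big(\sum_{j\ne n}k_j^{-2\beta}\varepsilon_j/|j-n|\big)$. Splitting this sum at $n/2$ and $2n$, and using $2\beta\le\frac12$, bounds it by $O(n^{-2\beta}\varepsilon_n\ln n)$.

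To evaluate the sum in (20), write $k=2\pi z$ and $k_j=2\pi(p+p_0)$, with $p=0,1,\dots$ and $p_0=\frac38$ or $\frac78$. The function $(t^{-2\beta}-z^{-2\beta})/(t-z)$ is negative and increasing. So its sum over $t=p+p_0$, $p<P$, differs from its integral over $(0,P)$ by $O(1/z)$. The reflection formula for the digamma function gives, for large $P$,

$$\sum_{p<P}\frac1{p+p_0-z}={\bf P}\!\int_0^P\frac{dt}{t-z}+\pi\cot\delta+O(1/z).$$

Finally ${\bf P}\int_0^\infty t^{-2\beta}dt/(t-z)=\pi z^{-2\beta}\cot2\pi\beta$. Combining these three facts, (20) becomes

$$\frac{k^{2\beta}}{\pi A\,c(\beta)}=\cot2\pi\beta+\cot\delta+O\Big(\frac{\varepsilon_n\ln n}{\sin\delta}\Big).$$

Multiplication by $(k_n/k)^{2\beta}=1+O(\beta/n)$ replaces $k$ by $k_n$ within the same error. Comparing with (16),

$$\sin(\delta-\delta_n)=O(\varepsilon_n\ln n\,\sin\delta_n).$$

Since $\pi-|\delta-\delta_n|\ge\sin\delta_n$, this forces $|\delta-\delta_n|<\pi/2$ for large $n$. Then $\delta-\delta_n$ obeys the same bound, and (17) follows. ∎

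At fixed $A$ and $\beta$, Eq. (17) gives

$$\pi^2\big(n+\tfrac34\big)-m_n^2\sim2\pi^2A\,c(\beta)\,k_n^{-2\beta},$$

which is the shift of first-order perturbation theory. For $\beta\simeq A/2$, however, (16) reduces to this form only when $\ln n\gg1/A$. Because the error is uniform, we may instead let $A\to0$ first, at fixed $s$. Since $c(\beta)=1-2(1+\gamma_E)\beta+O(\beta^2)$, where $\gamma_E$ is Euler's constant, (16) becomes

$$\pi\cot\delta_n=\ln k_n+\gamma_E+1-\frac s2 .$$

The shift then decays only as $2\pi^2/\ln n$.

## Discussions

The bound-state equation of extended $QCD_2$ has an exactly massless pion at every coupling, on one line in the $(A,\beta)$ plane. That line is also the boundary of the region free of tachyons. Equations (8) and (9) give the line and the wave function with no expansion in $A$.

Two statements of [1,2] need correction. First, $\beta=A/2$ does not give a massless state, even as $A\to0$. Second, the expansion in $A$ starts from the roots of (10) and not from the 't Hooft levels, for scalars as well as for pseudoscalars. Around these roots it converges, although we have not estimated the radius of convergence.

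That an attractive contact term survives as its coupling tends to zero was explained by Burkardt [4]. Omitting, as he does, the part $|ab\rangle\langle1|+|1\rangle\langle ab|$ of the kernel leads to a flat pion wave function. In (1) this part also survives the limit. It produces the constant $-2$ in $f_P$ and the square root in $\varphi_P$.

Our results concern Eq. (1) as it stands. The ladder and valence approximations behind it are taken from [1,2], and masslessness is imposed as the condition that fixes $\beta$. Once it is imposed, the spectrum at $A\to0$ depends only on the scale $g$, and is the same for all regulators of Result 3(iii).

| | Lowest pseudoscalar | Lowest scalar |
|---|---|---|
| 't Hooft operator $H_0$ [7] | $7.27\ldots$ | $17.30\ldots$ |
| $A\to0$, $\beta=A/2$ | $3.47<m_0^2\le3.5$ | $10.8<m_1^2<13.0$ |
| $A\to0$, $\beta=\beta_c(A)$ | $m_0^2=0$ | $6.6<m_1^2<7.4$ |

Table 1: Squared masses in units of $g^2/\pi$. The intervals are the analytic bounds derived from Eq. (10).
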